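\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ft}{\mathfrak{t}}
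\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Global and local CLTs for linear spectral statistics of general sample covariance matrices on all scales under a fourth moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear spectral statistics of $\Sigma^{1/2}XX^\top\Sigma^{1/2}$, where $X$ is a $p\times n$ matrix with i.i.d.\ entries having a finite fourth moment and $\Sigma$ is any well-conditioned covariance matrix, not necessarily diagonal. No relation between $p$ and $n$ and no regularity of the spectral edges is assumed. Away from the origin, we prove a central limit theorem on every scale that contains a diverging number of eigenvalues, for all compactly supported absolutely continuous test functions in $H^{1/2}$. We also prove a scale-invariant bound on the fluctuations and a central limit theorem for eigenvalue counts. The condition on the scale is sharp, and an example shows that absolute continuity cannot be replaced by continuity. Ding and Wang had treated diagonal $\Sigma$, entries with all moments, $p\asymp n^\alpha$ with $\alpha>1$, $C^2$ test functions and a smaller range of scales.
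\end{abstract}

\section{Introduction}
Many tests for the structure of a population covariance matrix $\Sigma$ are based on linear spectral statistics (LSS), that is, sums $\sum_j f(\lambda_j)$ over the eigenvalues of a sample covariance matrix. Such a test is calibrated by a central limit theorem (CLT). The CLT is called global when $f$ varies on the scale of the whole spectrum, and local when $f$ lives on a shrinking window. Local statistics are useful because their limit does not involve the fourth cumulant of the data.

Ding and Wang \cite{DW} proved both kinds of CLT when the dimension $p$ and the sample size $n$ satisfy $p\asymp n^\alpha$, $\alpha>1$. They assume that $\Sigma$ is diagonal, that the entries have moments of all orders, and that the test function is in $C_c^2$. Their local scales are separated by powers of $n$ from the global scale and from the eigenvalue spacing. They leave non-diagonal $\Sigma$ and H\"older continuous derivatives for future work. In this paper we remove all of these restrictions at once.

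\subsection{Related results on LSS}
For $p\asymp n$, the global CLT for analytic test functions is due to Bai and Silverstein \cite{BS}. Najim and Yao \cite{NY} treated non-diagonal $\Sigma$ with a general fourth cumulant, and \cite{YZ,RHYC} contain recent extensions of the global theory. For $p\gg n$, Chen and Pan \cite{CP} considered $\Sigma=I$ under a fourth moment condition. Qiu, Li and Yao \cite{QLY} allowed general $\Sigma$, for analytic test functions and $p\gtrsim n^2$.

On local scales, the closest results are \cite{DW} and, for $p\asymp n$, that of Li, Schnelli and Xu \cite{LSX}. Both require diagonal $\Sigma$, all moments, $C^2$ test functions and a polynomial margin in the scale. The last three conditions also appear in the recent bulk CLT for correlated Hermitian matrices \cite{EL}. For $\beta$-ensembles, all mesoscopic scales were reached by Peilen \cite{Pe}.

The limiting variance is an $H^{1/2}$-type norm, and since \cite{Jo} one has asked whether its finiteness suffices for the CLT. For Wigner matrices, the regularity was lowered to $H^{3/2+\epsilon}$ in \cite{Sh} and to $H^{1+\epsilon}$ in \cite{SW}. The class $H^{1/2+\epsilon}$ is known in the bulk for Wigner matrices with smooth entry distributions \cite{LS} and for Gaussian $\beta$-ensembles \cite{Zh}. Gaussian fluctuations of eigenvalue counts are known for the GUE \cite{Gu} and for Wigner matrices with subgaussian entries \cite{BM}.

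\subsection{Overview of the results}
Theorem \ref{thm:clt} is a single CLT for the global and local scales. Its only condition on the scale is that the window contain a diverging number of eigenvalues of the deterministic law. It holds for every aspect ratio, and at irregular edges and cusps as well as in the bulk. Theorem \ref{thm:unif} bounds the fluctuations uniformly in the test function and gives a CLT for discontinuous test functions. Corollary \ref{cor:large} makes the limits explicit when $p/n\to\infty$ at any rate.

The strongest statement one could hope for would cover every test function with finite limiting variance. Proposition \ref{prop:counter} shows that this is false, even for continuous functions. Three things remain outside our results: functions in $H^s$, $1/2<s<1$, that are not absolutely continuous; the hard edge at the origin; and singular $\Sigma$, which some of the global results above allow. As in \cite{DW}, the spectrum of $\Sigma$ is bounded above and below.

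Section \ref{sec:model} introduces the model and Section \ref{sec:main} states the results. Section \ref{sec:local} proves the local laws we need, and Section \ref{sec:logdet} expands the logarithmic determinant. The theorems are proved in Section \ref{sec:proof}, and the corollary and the counterexample in Section \ref{sec:cor}.

\medskip\noindent{\bf Conventions.}
We write $z=E+\ii\eta$, and $d$ for the hyperbolic distance on $\C_+$, with metric $|\dd z|/\eta$. For a matrix $B$, $\|B\|$ is the operator norm, $\|B\|_r$ is the Schatten norm, and $\Im B=(B-B^*)/2\ii$. For complex symmetric $B$, this is the entrywise imaginary part. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\tau$ and the entry distribution in Assumption \ref{ass}, and on any fixed test functions. Two tight sequences of random vectors satisfy $\mathbf x_n\simeq\mathbf y_n$ if $\E h(\mathbf x_n)-\E h(\mathbf y_n)\to0$ for every bounded continuous $h$.

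\section{The model and asymptotic laws}\label{sec:model}
\begin{assum}\label{ass}
The $p\times n$ matrix $X$ has i.i.d.\ real entries from a fixed distribution with mean $0$, variance $1$ and finite fourth moment $3+\kappa_4$. The matrix $\Sigma$ is deterministic, real and symmetric, and $\tau\le\Sigma\le\tau^{-1}$ for a fixed $\tau\in(0,1)$.
\end{assum}
Both $p$ and $\Sigma$ may depend on $n$ arbitrarily. We use the normalization of \cite{DW}:
\[
\phi=p/n,\qquad T=\phi^{-1/2}\Sigma,\qquad Q=n^{-1}T^{1/2}XX^\top T^{1/2}.
\]
For $z\in\C_+$, the equation
\begin{equation}\label{eq:mp}
1/m=-z+n^{-1}\tr T(1+mT)^{-1}
\end{equation}
has a unique solution $m=m(z)\in\C_+$. It is the Stieltjes transform of a compactly supported probability measure $\varrho$ on $[0,\infty)$; see \cite{SC}. Put $m(\bar z)=\overline{m(z)}$. The positive measure $\nu=n\varrho+(p-n)\delta_0$ has mass $p$. We study
\[
Z(f)=\tr f(Q)-\int f\,\dd\nu,\qquad\text{and set}\qquad \sN(z)=\int\frac{\eta^2}{(x-E)^2+\eta^2}\,\nu(\dd x).
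\]
Thus $\sN(z)$ counts the eigenvalues of the deterministic law in a smooth window of width $\eta$ around $E$. It increases to $p$ as $\eta\to\infty$, and $\sN(z)\asymp\sN(z')$ when $d(z,z')\lesssim1$. We stay away from the origin by working in
\[
\mathbf D=\{z\in\C_+:E\ge E_*\},\qquad E_*=\tau(\phi^{1/2}+\phi^{-1/2}).
\]
Since $\tau$ can be decreased, this excludes no nonzero part of $\nu$ when $\phi$ stays away from $1$. Define
\[
\Pi(z)=mT(1+mT)^{-1},\qquad \Lambda(z_1,z_2)=1-n^{-1}\tr\Pi(z_1)\Pi(z_2).
\]
\begin{lem}\label{lem:det}
For nonreal $z,z_1,z_2$, with $m_i=m(z_i)$,
\begin{equation}\label{eq:ident}
\frac{\tr\Pi}{n}=1+zm,\qquad \int\frac{\nu(\dd x)}{x-z}=-\frac{\tr(1+mT)^{-1}}{z},\qquad z_1-z_2=\Big(\frac1{m_2}-\frac1{m_1}\Big)\Lambda(z_1,z_2).
\end{equation}
Moreover $\|\Pi\|_2^2<n$, $|1-\Lambda|<1$ and $|zm|\le1+\sqrt\phi$. On $\mathbf D$ we have $|m|\le2/\tau$ and $\|T\||m|\le2/\tau^2$.
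\end{lem}
\begin{proof}
The identities follow directly from \eqref{eq:mp}. The last one gives $\Lambda(z,\bar z)=\eta|m|^2/\Im m>0$, which is the bound on $\|\Pi\|_2$. By Cauchy--Schwarz, $|1-\Lambda|<1$ and $|1+zm|\le\sqrt\phi$. On $\mathbf D$, use $|z|\ge E_*$.
\end{proof}

The mean and covariance are given by the following harmonic functions of $z,z_1,z_2\in\C_+$:
\begin{gather*}
\mu(z)=\Im\Big[\frac12\log\Lambda(z,z)-\frac{\kappa_4}{2n}\sum_i\Pi_{ii}(z)^2\Big],\qquad \cC=\cC_0+\kappa_4\cC_1,\\
\cC_0(z_1,z_2)=\log\Big|\frac{\Lambda(z_1,z_2)}{\Lambda(z_1,\bar z_2)}\Big|,\qquad
\cC_1(z_1,z_2)=\frac1n\sum_i\Im\Pi_{ii}(z_1)\Im\Pi_{ii}(z_2).
\end{gather*}
Both $\mu$ and $\cC_1$ are $O(1)$. Since $\Re\Lambda>0$, the Schwarz--Pick lemma gives
\begin{equation}\label{eq:lip}
|\cC(z_1,z_2)-\cC(z_1',z_2)|\lesssim 1+d(z_1,z_1').
\end{equation}

Let $\cW$ be the space of real, compactly supported, absolutely continuous functions with
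\[
\|f\|_\cW=\|f'\|_{L^1}+[f]<\infty,\qquad [f]^2=\iint\frac{(f(x)-f(y))^2}{(x-y)^2}\,\dd x\,\dd y .
\]
This norm is invariant under translations and dilations. The space contains all compactly supported functions in $W^{1,r}$, $r>1$, and in particular those in $H^1$. For $f,g\in\cW$ put
\begin{align*}
\sM(f)&=\lim_{y\downarrow0}\frac1\pi\int f'(x)\mu(x+\ii y)\,\dd x,\\
\sV(f,g)&=\lim_{y\downarrow0}\frac1{\pi^2}\iint f'(x_1)g'(x_2)\,\cC(x_1+\ii y,x_2+\ii y)\,\dd x_1\dd x_2 .
\end{align*}
Lemma \ref{lem:forms} shows that the limits exist and that $\sV$ is a covariance. For diagonal $\Sigma$, integration by parts turns these into the formulas of \cite{DW}.

Finally we define the microscopic scale. Let $K_1$ be the large constant fixed in Section \ref{sec:local}. For $p>K_1$ and $E\ge E_*$, set
\[
\ell(E)=\inf\{\eta'+|E-E'|:\sN(E'+\ii\eta')\ge K_1\},\qquad \hat z=E+\ii\max\{\eta,\ell(E)\}\quad(\eta\ge0).
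\]
The function $\ell$ is $1$-Lipschitz. It is positive, because $m$ is bounded near $E$. Also
\begin{equation}\label{eq:ell}
K_1/3\le\sN(E+\ii\ell(E))\le K_1.
\end{equation}
The upper bound follows by taking $E'=E$. For the lower bound, compare integrands to get $\sN(E+\ii y)\ge\sN(E'+\ii\eta')/3$ when $y=\eta'+|E-E'|$.

\section{Main results}\label{sec:main}
\subsection{Global and local CLTs}
\begin{thm}\label{thm:clt}
Suppose Assumption \ref{ass} holds. Fix $g_1,\dots,g_r\in\cW$, and let $f_i(x)=g_i((x-E_i)/\eta_i)$, where $E_i$ and $\eta_i>0$ may depend on $n$. Suppose that each $f_i$ is supported in $[E_*,\infty)$ and that
\begin{equation}\label{eq:scale}
\sN(E_i+\ii\eta_i)\to\infty .
\end{equation}
Then $(Z(f_i))_{i\le r}\simeq(\mathcal G_i)_{i\le r}$, where $(\mathcal G_i)$ is Gaussian with means $\sM(f_i)$ and covariances $\sV(f_i,f_j)$.
\end{thm}

\begin{thm}\label{thm:unif}
Suppose Assumption \ref{ass} holds.
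\begin{enumerate}
\item For all $p$ and $n$, and all $f\in\cW$ supported in $[E_*,\infty)$, we have $\E|Z(f)|\lesssim\|f\|_\cW$.
\item Let $p\to\infty$. Let $f_n$ be left-continuous functions of uniformly bounded variation, with $\dd f_n$ compactly supported in $[E_*,\infty)$. If
\[
v_n^2:=\frac1{\pi^2}\iint\cC(\hat x_1,\hat x_2)\,\dd f_n(x_1)\,\dd f_n(x_2)\to\infty,
\]
then $Z(f_n)/v_n\Rightarrow N(0,1)$.
\end{enumerate}
\end{thm}

\subsection{The regime $p\gg n$ and sharpness}
Let $\phi\to\infty$, and rescale $\Sigma$ so that $\tr\Sigma^2=p$. Put
\[
a=n^{-1}\tr T,\qquad \varkappa=p^{-1}\sum_i\Sigma_{ii}^2 .
\]
For large $n$ the support of $\varrho$ is an interval $[E_-,E_+]$ with $E_\pm=a\pm2+o(1)$. Let $\kappa=\min|E-E_\pm|$.

\begin{cor}\label{cor:large}
Suppose Assumption \ref{ass} holds and $n,\phi\to\infty$. Fix $g\in\cW$ and let $f(x)=g((x-E)/\eta)$.
\begin{enumerate}
\item Let $E=a$ and $\eta=1$, and write $g(2\cos t)=c_0/2+\sum_{j\ge1}c_j\cos jt$. Then
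\[
Z(f)\simeq N\Big(\frac{g(2)+g(-2)-c_0}{4}+\frac{\kappa_4\varkappa}{2}c_2,\ \frac12\sum_{j\ge1}jc_j^2+\frac{\kappa_4\varkappa}{4}c_1^2\Big).
\]
\item If $E\in(E_-,E_+)$, $\eta/\kappa\to0$ and $n\eta\sqrt\kappa\to\infty$, then $Z(f)\Rightarrow N(0,[g]^2/2\pi^2)$.
\item If $E=E_\pm$, $\eta\to0$ and $n\eta^{3/2}\to\infty$, then $Z(f)\Rightarrow N(g(0)/4,[\tilde g]^2/4\pi^2)$, where $\tilde g(u)=g(\mp u^2)$.
\item If $E\in(E_-,E_+)$ and $n\kappa^{3/2}\to\infty$, then $\pi Z(\mathbf 1_{(E,\infty)})/\sqrt{\log(n\kappa^{3/2})}\Rightarrow N(0,1)$.
\end{enumerate}
\end{cor}

\begin{rem}\normalfont
For $\phi\to\infty$, $E\in[E_-,E_+]$ and $\eta\lesssim1$, condition \eqref{eq:scale} reads $n\eta\sqrt{\kappa+\eta}\to\infty$. The local CLT of \cite{DW} requires $n\eta\sqrt{\kappa+\eta}\ge n^{\epsilon}$ and $\eta\le n^{-\epsilon}$. It also allows $E$ outside the support with $\kappa\gg\eta$. In that case, apply Theorem \ref{thm:clt} to a nonnegative bump of width comparable to $\kappa$ lying outside the support. Its $\sM$ and $\sV$ vanish, so the window contains no eigenvalue with probability tending to one. Hence Theorem \ref{thm:clt} contains both CLTs of \cite{DW}. In particular, the cumulant-free null distributions in parts 2 and 3 are valid under four moments and for non-diagonal $\Sigma$.
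\end{rem}

\begin{rem}\normalfont
Condition \eqref{eq:scale} cannot be weakened. If $g\ge0$ and $\sN(E+\ii\eta)$ stays bounded, then $Z(f)\ge-\int f\,\dd\nu$ is bounded below. So it cannot approach a nondegenerate Gaussian law. The fourth moment cannot be dropped either, since it appears in the limit.
\end{rem}

\begin{prop}\label{prop:counter}
Let $\Sigma=I$ and $p=n^2$, and let the entries of $X$ be uniform on $\{-1,1\}$. There is a continuous, compactly supported $g$ with $[g]<\infty$ such that $\tr g(Q-a)-c_n$ is not tight for any choice of constants $c_n$.
\end{prop}

\subsection{Proof strategy}
We reveal the columns of $X$ one at a time, and replace each unrevealed $xx^\top$ by a deterministic multiple of the identity. Along this interpolation the argument of the determinant is close to a martingale. Martingales over columns are classical for LSS \cite{BS} and for logarithmic determinants \cite{BPZ}. A closely related interpolation was used by Cheng and Montanari \cite{CM} for ridge regression. It is a discrete form of the method of characteristics \cite{HL,vSW}, which was applied to sample covariance matrices in \cite{MM}.

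Three further points give the sharp result. First, the increments of traces of the resolvent are bounded deterministically, so four moments suffice. Second, a direct Gronwall argument would lose a logarithm when the Ward inequality is nearly an equality. We show that in this situation either the noise is small or a resolvent identity applies. Third, the eigenvalue counting function equals a martingale up to an error bounded in $L^1$. Integrating this against $f'$ produces the norm $\|f\|_\cW$.

\section{Preliminaries, tools and local laws}\label{sec:local}
\subsection{Two tools}
Let $x_1,\dots,x_n$ be the columns of $X$. Let $\E_k$, $\P_k$ and $\Var_k$ be conditional on $\mathcal F_k=\sigma(x_1,\dots,x_k)$. For a column $x$, write $\xi(B)=x^\top Bx-\tr B$.

\begin{lem}\label{lem:quad}
For deterministic complex $B$ and $v$, we have $\E|\xi(B)|^2\lesssim\|B\|_2^2$ and $\E|v^\top x|^4\lesssim|v|^4$. If $\diag B=0$, then $\E|\xi(B)|^4\lesssim\|B\|_2^4$. For symmetric $B$ and $B'$,
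\begin{equation}\label{eq:qcov}
\E\,\xi(B)\xi(B')=2\tr BB'+\kappa_4\sum_iB_{ii}B'_{ii}.
\end{equation}
There is a nonincreasing function $\omega(t)\to0$ $(t\to\infty)$ such that
\begin{equation}\label{eq:ui}
\E|\xi(B)|^2\mathbf 1(|\xi(B)|>t\|B\|_2)\le\omega(t)\|B\|_2^2 .
\end{equation}
\end{lem}
\begin{proof}
The second moment statements follow by expansion. Burkholder's and Minkowski's inequalities give $\|\sum D_j\|_{L^4}^2\lesssim\sum\|D_j\|_{L^4}^2$ for martingale differences $D_j$. Applying this once and twice gives the two fourth moment bounds. For \eqref{eq:ui}, split each squared coordinate minus one into a bounded centered variable and a centered variable of $L^2$ norm at most $\epsilon$. Then $\xi(B)$ is the sum of a term of $L^4$ norm at most $C_\epsilon\|B\|_2$ and a term of $L^2$ norm at most $\epsilon\|B\|_2$.
\end{proof}

Given a stopping time $\ft$, put $\tn V_k=(\E|V|^2\mathbf 1_{k<\ft})^{1/2}$. We omit the subscript when it is the time index of $V$.

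\begin{lem}\label{lem:rec}
Let $V_k$ be adapted and vector valued, with $V_0=0$ and $\E_kV_{k+1}=a_kV_k+\beta_k$ on $\{k<\ft\}$. Suppose that $a_k$ is $\mathcal F_k$-measurable and $|a_k|\le1+\alpha_k$ there, for deterministic $\alpha_k\ge0$ with $\sum\alpha_k\lesssim1$. Then
\[
\tn{V_k}\lesssim\sum_{j<k}\tn{\beta_j}+\Big(\sum_{j<k}\E\,\mathbf 1_{j<\ft}\Var_jV_{j+1}\Big)^{1/2}.
\]
If $a_k\equiv1$, the same bound holds for the $L^2$ norm of $\max_{j\le k\wedge\ft}|V_j|$.
\end{lem}
\begin{proof}
By orthogonality, $\tn{V_{k+1}}^2\le((1+\alpha_k)\tn{V_k}+\tn{\beta_k})^2+\E\mathbf 1_{k<\ft}\Var_kV_{k+1}$. Use induction and the inequality $\sqrt{(P+S)^2+M^2}\le P+\sqrt{S^2+M^2}$ for $P,S\ge0$. The last claim follows from Doob's inequality.
\end{proof}

\subsection{The interpolation}
For $z\in\mathbf D$ put $b=-zm$. Since $\Im b=-\eta\int x|x-z|^{-2}\varrho(\dd x)<0$, we can write $b=|b|e^{-\ii\theta}$ with $0<\theta<\pi$. Let $\gamma=\sin\theta$ and
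\[
H_k=\sum_{j\le k}x_jx_j^\top+(n-k)b-nzT^{-1},\qquad G_k=bH_k^{-1},\qquad R_k=b(H_k-b)^{-1}.
\]
Here $R_k$ is used only for $k<n$. Then $H_n=nT^{-1/2}(Q-z)T^{-1/2}$, $G_0=\Pi/n$ and $\tr G_0=1-b$. Define
\[
N_k=n-k+\frac{n\eta}{\|T\||b|\gamma},\qquad \cN_k=N_k\gamma^2,\qquad y_k=\frac{\tr(G_k-G_0)}{\gamma},\qquad J_k=\Im(e^{\ii\theta}G_k).
\]
We have $\cN_n=n\eta\|T\|^{-1}\tr\Im H_0^{-1}$, and \eqref{eq:ident} gives $\sN=n\eta\tr T^{-1}\Im H_0^{-1}$. Hence
\begin{equation}\label{eq:NN}
\cN_n\le\sN(z)\le\tau^{-2}\cN_n .
\end{equation}
Call $z\in\mathbf D$ \emph{admissible} if $\cN_n\ge K$. The large constant $K$ is fixed in Proposition \ref{prop:local}, and constants in this section do not depend on it. We take $K_1=3\tau^{-2}K$, so that $\hat z$ is always admissible.

Since $-\Im H_k\ge N_k|b|\gamma$ and $\Im H^{-1}=(H^{-1})^*(-\Im H)H^{-1}$, we have the Ward inequality
\begin{equation}\label{eq:ward}
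J_k\ge N_k\gamma\,G_k^*G_k,\qquad\text{where}\qquad \tr J_k=\gamma\big(1+\Im(e^{\ii\theta}y_k)\big).
\end{equation}
The inequality also holds for $R_k$, with $N_k-1$ in place of $N_k$. We stop at
\[
\ft=\min\{k\le n:|y_k|>\cN_k^{-1/4}\},\qquad\min\emptyset=\infty .
\]

We need to follow two spectral parameters at once. A \emph{pair} consists of an admissible $z_1$ and a point $z_2$ that is admissible or the conjugate of an admissible point. Conjugating $z$ conjugates $b,H,G,R,y$, and by convention leaves $\gamma,N,J,\ft$ unchanged. Quantities attached to $z_i$ carry the index $i$. For a pair, set
\[
N_k=\min_iN_{i,k},\quad\gamma=\min_i\gamma_i,\quad\cN_k=N_k\gamma^2,\quad\ft=\min_i\ft_i,\quad|y|=|y_1|+|y_2|,\quad q_k=\tr G_{1,k}G_{2,k}.
\]
In this section we consider only those $k$ with $\cN_k\ge K$. A single point is the pair $(z,z)$, for which this is no restriction. We usually drop the index $k$, and we often use $\sum_{j\le k}N_j^{-1}\cN_j^{-c}\lesssim\cN_k^{-c}$ for fixed $c>0$.

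Put $h^2=\sum_i(\gamma_i^2+N\|J_i\|_2^2)$. On $\{k<\ft\}$, \eqref{eq:ward} gives
\begin{equation}\label{eq:norms}
\|G_i\|\le\frac1{N\gamma_i},\qquad\|G_i\|_2^2\le\frac{1+|y_i|}{N},\qquad\|G_i\|_4^2\le\frac{h}{N^{3/2}\gamma_i},\qquad h\lesssim1.
\end{equation}
As $R_i=G_i(1-G_i)^{-1}$, the same bounds hold for $R_i$ up to constants. Let $x=x_{k+1}$ and $\xi_i=\xi(R_i)$. Let $\delta_i=\tr(R_i-G_{i,0})=\gamma_iy_i+O(1/N)$, so that $|\delta_i|\le1/4$ for large $K$. The rank-one update formula gives
\begin{equation}\label{eq:update}
G_{i,k+1}=R_i-U_i,\qquad U_i=\frac{R_ixx^\top R_i}{D_i},\qquad D_i=b_i+x^\top R_ix=1+\delta_i+\xi_i .
\end{equation}
For $z_i\in\C_+$ we have $\Im(e^{\ii\theta_i}D_i)=x^\top\Im(e^{\ii\theta_i}R_i)x$. The Ward inequality for $R_i$ therefore gives, for every value of $x$,
\begin{equation}\label{eq:jump}
\|U_i\|_1=|R_ix|^2/|D_i|\le 2/(N\gamma_i).
\end{equation}
Finally put $\hat h^2=h^2+N\sum_i\P_k(|\xi_i|>1/4)$. By Chebyshev's inequality, $\hat h\lesssim1$.

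\subsection{One step of the interpolation}
\begin{lem}\label{lem:step}
Let $B$ be $\mathcal F_k$-measurable with $\|B\|\le1$. On $\{k<\ft\}$,
\begin{equation}\label{eq:one}
\E_k\tr B(G_{i,k+1}-G_i)=\frac{\delta_i\tr BR_i^2}{1+\delta_i}+O\Big(\frac{\hat h}{N^2\gamma_i}\Big),\qquad \Var_k\tr BG_{i,k+1}\lesssim\frac{\hat h^2}{N^3\gamma_i^2}.
\end{equation}
With $g_j=\tr G_{1,j}BG_{2,j}$,
\begin{equation}\label{eq:two}
\E_kg_{k+1}=(1+q_k)g_k+O\Big(\frac{\hat h}{N^2\cN}+\frac{h|y|}{N^2}\Big),\qquad \Var_kg_{k+1}\lesssim\frac{\hat h^2}{N^3\cN^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $F$ be $N\gamma_i\tr BU_i$ or $N^2\gamma_1\gamma_2\tr U_1BU_2$. By \eqref{eq:jump}, $|F|\lesssim1$. Moreover $F$ is a product of one or two factors
\[
\frac{\alpha_j+\zeta_j}{1+\delta_j+\xi_j},\qquad \alpha_j=\tr C_j,\quad\zeta_j=\xi(C_j).
\]
The matrix $C_j$ is $N\gamma_iR_iBR_i$ in the first case. In the second case the two matrices are $N\sqrt{\gamma_1\gamma_2}$ times $R_1BR_2$ and $R_2R_1$. By \eqref{eq:norms}, $|\alpha_j|\lesssim h$ and $\E_k|\zeta_j|^2\lesssim h^2/N$. Also $\E_k|\xi_j|^2\lesssim1/N$.

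Let $F_0=\prod_j\alpha_j/(1+\delta_j)$, and let $L$ be the linear term of the Taylor expansion in $(\zeta,\xi)$. Then $\E_kL=0$ and $|L|\lesssim|\zeta|+h|\xi|$. Let $\mathcal B$ be the event that some $|\zeta_j|>1$ or some $|\xi_j|>1/4$, so $\P_k(\mathcal B)\lesssim\hat h^2/N$. Off $\mathcal B$ we have $|F-F_0-L|\lesssim|\zeta|^2+|\zeta||\xi|+h|\xi|^2$. On $\mathcal B$ we have $|F-F_0-L|\lesssim1+|L|$. In both cases $|F-F_0|\lesssim|\zeta|+h|\xi|+\mathbf 1_{\mathcal B}$. Hence
\begin{equation}\label{eq:F}
\E_kF=F_0+O(\hat h/N),\qquad\Var_kF\lesssim\hat h^2/N .
\end{equation}
Now $R_i-G_i=G_iR_i=R_i^2-G_iR_i^2$, and $\|G_iR_i^2\|_1\lesssim h/(N^2\gamma_i)$. With \eqref{eq:update} and \eqref{eq:F} this proves \eqref{eq:one}.

For \eqref{eq:two}, the same identity and H\"older's inequality give
\[
g_{k+1}-g_k=\tr(R_1^2-U_1)BR_2+\tr R_1B(R_2^2-U_2)+\tr U_1BU_2+O\Big(\frac{h^2}{N^2\cN}\Big).
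\]
The error is $\mathcal F_k$-measurable. It consists of traces with four resolvent factors, each estimated in $\|\cdot\|_4$. Apply \eqref{eq:F} to the first two terms, with $BR_2$ and $R_1B$ in place of $B$, and also to the third term. Since $\|R_i\|\lesssim1/(N\gamma_i)$, we obtain the variance bound and
\[
\E_k(g_{k+1}-g_k)=\frac{\delta_1\tr R_1^2BR_2}{1+\delta_1}+\frac{\delta_2\tr R_1BR_2^2}{1+\delta_2}+\frac{\tr R_1BR_2\ \tr R_1R_2}{(1+\delta_1)(1+\delta_2)}+O\Big(\frac{\hat h}{N^2\cN}\Big).
\]
The traces in the first two terms are $O(h/(N^2\gamma_1))$ and $O(h/(N^2\gamma_2))$. In the third term, $\tr R_1BR_2=g_k+O(h/(N^2\gamma))$, and likewise for $B=I$. Using $|\delta_i|\lesssim\gamma_i|y_i|+1/N$ and $\gamma_i\le h$ gives \eqref{eq:two}.
\end{proof}

\begin{lem}\label{lem:diag}
For an admissible point, $\tn{\|\diag(R_k-G_0)\|_2}\lesssim N_k^{-1/2}\cN_k^{-1/4}$.
\end{lem}
\begin{proof}
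Since $\|R-G\|_2\lesssim N^{-1}\cN^{-1/2}$, it suffices to consider $V_k=\diag(G_k-G_0)$. Apply \eqref{eq:one} to diagonal $B$ with $\|B\|_2=1$. We have $|\tr BR^2|\le\|R\|_4^2$ and $|\delta|\lesssim\gamma\cN^{-1/4}$, so the drift of $V_k$ has norm $O(N^{-3/2}\cN^{-1/4})$. Splitting according to whether $|\xi|\le1/4$ and using \eqref{eq:jump},
\[
\E_k\|\diag U\|_2^2\lesssim\sum_l\E_k|(Rx)_l|^4+\frac{\P_k(|\xi|>1/4)}{N^2\gamma^2}\lesssim\|R\|_4^4+\frac1{N^3\gamma^2}\lesssim\frac1{N^2\cN}.
\]
Now use Lemma \ref{lem:rec}.
\end{proof}

\subsection{Local laws}
For a pair, define the deterministic quantities
\[
\Lambda_k=1-kq_0,\qquad\fq_k=q_0/\Lambda_k,\qquad s=|1-N_0q_0| .
\]
Then $\Lambda_n=\Lambda(z_1,z_2)$, $\Lambda_{k+1}=(1-\fq_k)\Lambda_k$ and $\fq_{k+1}=\fq_k/(1-\fq_k)$. By \eqref{eq:ward}, $|q_0|\le(N_{1,0}N_{2,0})^{-1/2}$. Thus $|\Lambda_k|\ge N_k/N_0$. Since also $\Lambda_k=1-N_0q_0+N_kq_0$, we get for all $k\le n$
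\begin{equation}\label{eq:fq}
|\fq_k|\le(N_{1,k}N_{2,k})^{-1/2}\le\frac1{N_k},\qquad|\Lambda_k|\asymp s+\frac{N_k}{N_0},\qquad|1-N_k\fq_k|=\frac{s}{|\Lambda_k|}.
\end{equation}
The first bound uses $\sqrt{N_{1,0}N_{2,0}}-k\ge\sqrt{N_{1,k}N_{2,k}}$.

\begin{prop}\label{prop:local}
If $K$ is large enough, then for every pair and every $k\le n$ with $\cN_k\ge K$,
\[
\tn{y_k}\lesssim\frac1{\cN_k},\qquad\tn{q_k-\fq_k}\lesssim\frac1{N_k\cN_k},\qquad\P(\ft\le k)\lesssim\cN_k^{-3/2}.
\]
\end{prop}
\begin{proof}
Put $u_k=N_k(q_k-\fq_k)$. Let $A_y=\max_k\cN_k\tn{y_k}$, $A_u=\max_k\cN_k\tn{u_k}$ and $A=1+A_y+A_u$. These are finite. Call the pair \emph{resonant} if $N_0\le2n$ and $s\le s_0$, where $s_0\le1/2$ is a small constant depending only on $\tau$.

\smallskip\noindent{\it Step 1: resonant pairs.}
In this step $G_i=G_{i,0}$. We claim that for a resonant pair, with $\tilde q_0=\tr G_1T^{-1}G_2$,
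\begin{equation}\label{eq:res}
|b_1/\bar b_2-1|\lesssim\sqrt s,\qquad|\tilde q_0|\gtrsim\|T^{-1}\|/N_0 .
\end{equation}
We have $N_0\|G_1-\bar G_2\|_2^2\le2-2N_0\Re q_0\le2s$ and $N_0|q_0|\ge1/2$. The matrices involved are functions of $T$, and
\[
G_1-\bar G_2=n\Big(\frac1{\bar m_2}-\frac1{m_1}\Big)G_1T^{-1}\bar G_2,\qquad\|G_1T^{-1}\bar G_2\|_2\ge\frac{|q_0|}{\|T\|\sqrt p}\gtrsim\frac1{N_0\sqrt n}.
\]
Hence $|1/\bar m_2-1/m_1|\lesssim\sqrt s$, and by \eqref{eq:ident} also $|z_1-\bar z_2|\lesssim\sqrt s$. Since $|m_1|\lesssim1$ and $|z_2|\gtrsim1$, the first claim follows. Next, $\|G_1\|_2^2\ge N_0|q_0|^2\ge1/(4N_0)$. Replacing $G_2$ by $\bar G_1$ in $\tilde q_0$ gives $|\tilde q_0|\ge\|T^{-1}\|(\tau^2/4-\sqrt{2s})/N_0$. This is the second claim.

\smallskip\noindent{\it Step 2: the size of the noise.}
Let $e_k=\min\{1,sN_0/N_k\}^{1/2}+(N_k/N_0)^{1/2}$. In Steps 2--4, assume that $z_2\in\C_+$ or that the pair is not resonant. We claim that on $\{k<\ft\}$,
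\begin{equation}\label{eq:h}
h^2\lesssim e_k^2+|u|+|y| .
\end{equation}
If the pair is not resonant, then $e_k\gtrsim1$ and there is nothing to prove. Otherwise $z_2\in\C_+$, and
\[
J_1+J_2=\Im(e^{\ii\theta_1}G_1-e^{-\ii\theta_2}\bar G_2),\qquad\gamma_1+\gamma_2=\Im(e^{\ii\theta_1}-e^{-\ii\theta_2}).
\]
By \eqref{eq:res}, $|e^{\ii\theta_1}-e^{-\ii\theta_2}|\lesssim\sqrt s$. Since $J_i\ge0$, we have $\|J_i\|_2\le\|J_1+J_2\|_2$. Therefore
\[
h^2\lesssim s+N\|G_1-\bar G_2\|_2^2\le s+2(1-N\Re q)+|y| .
\]
With \eqref{eq:fq} this proves \eqref{eq:h}.

Treating the diagonal and off-diagonal parts of $\xi_i$ separately, Lemma \ref{lem:quad} gives
\[
N\P_k(|\xi_i|>1/4)\lesssim N^{-1}+N/N_0+N\|\diag(R_i-G_{i,0})\|_2^2 .
\]
We combine this with \eqref{eq:h} and Lemma \ref{lem:diag}. We also use $\tn{(|u|+|y|)^{1/2}y}^2\lesssim\cN^{-1/4}A^2\cN^{-2}$, which holds because $|y|\le2\cN^{-1/4}$ before $\ft$. The result is
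\begin{equation}\label{eq:hbounds}
\tn{\hat h}_k\lesssim e_k+A\cN_k^{-1/4},\qquad\cN_k\tn{hy}_k\lesssim A_ye_k+A\cN_k^{-1/8}.
\end{equation}

For $j<k$ let $w_{jk}=N_k|\Lambda_j|/(N_j|\Lambda_k|)$. By \eqref{eq:fq}, $w_{jk}\lesssim1$, and $w_{jk}\lesssim N_k/N_j$ when $N_j\le sN_0$. Summing separately over $N_j\le sN_0$ and $N_j>sN_0$ gives
\begin{equation}\label{eq:weights}
\sum_{j<k}\frac{w_{jk}e_j}{N_j}\lesssim1 .
\end{equation}

\smallskip\noindent{\it Step 3: the bound on $u$.}
By \eqref{eq:two} with $B=I$ and $\fq_{k+1}=\fq+\fq^2+O(N^{-3})$, the process $V_k=\Lambda_ku_k$ satisfies
\[
\E_kV_{k+1}=a_kV_k+O\Big(\frac{|\Lambda_k|(\hat h+\cN h|y|)}{N\cN}\Big),\qquad\Var_kV_{k+1}\lesssim\frac{|\Lambda_k|^2\hat h^2}{N\cN^2}.
\]
Here $a_k=(1-1/N)(1-\fq)(1+q+\fq)=(1-1/N)(1+q+O(N^{-2}))$. By \eqref{eq:norms}, $|q|\le(1+\cN^{-1/4})/N$. So $|a_k|\le1+O(N^{-1}\cN^{-1/4})$, and Lemma \ref{lem:rec} yields
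\[
\cN_k\tn{u_k}\lesssim\sum_{j<k}\frac{w_{jk}}{N_j}\big(\tn{\hat h}_j+\cN_j\tn{hy}_j\big)+\Big(\sum_{j<k}\frac{w_{jk}^2}{N_j}\tn{\hat h}_j^2\Big)^{1/2}.
\]
By \eqref{eq:hbounds} and \eqref{eq:weights},
\begin{equation}\label{eq:Au}
A_u\lesssim1+A_y+K^{-1/8}A .
\end{equation}

\smallskip\noindent{\it Step 4: the bound on $y$.}
Let $z_1=z_2$. By \eqref{eq:one} with $B=I$, and since $\tr R^2=q+O(h/(N^2\gamma))$,
\[
\E_ky_{k+1}=(1+\fq)y+O\Big(\frac{|y|(|u|+|y|)}{N}+\frac{\hat h}{N\cN}\Big),\qquad\Var_ky_{k+1}\lesssim\frac{\hat h^2}{N\cN^2}.
\]
Apply Lemma \ref{lem:rec} to $\Lambda_ky_k$ with $a_k\equiv1$. The extra drift $\Lambda_k\fq^2y$ is absorbed in the error, because $N^{-2}\le h/(N\cN)$. We also have $\tn{y(|u|+|y|)}\lesssim A\cN^{-5/4}$. As in Step 3 we get
\begin{equation}\label{eq:max}
\Big\|\max_{j\le k\wedge\ft}|\Lambda_jy_j|\Big\|_{L^2}\lesssim\frac{|\Lambda_k|}{\cN_k}\big(1+K^{-1/4}A\big).
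\end{equation}
Thus $A_y\lesssim1+K^{-1/4}A$. Together with \eqref{eq:Au}, this gives $A\lesssim1$ for large $K$.

Divide the times $j\le k$ into blocks $2^lN_k\le N_j<2^{l+1}N_k$. Within a block, $|\Lambda_j|$ and $\cN_j$ vary by bounded factors. By \eqref{eq:max} and Chebyshev's inequality, $\ft$ lies in the $l$th block with probability $O((2^l\cN_k)^{-3/2})$. This proves the proposition for a single point. The bounds on $y$ and $\ft$ for all pairs follow. Then \eqref{eq:Au} gives $A_u\lesssim1$ for all pairs covered by Step 2.

\smallskip\noindent{\it Step 5: resonant pairs with $\Im z_2<0$.}
Let $\tilde q_k=\tr G_1T^{-1}G_2$ and $B=q_0T^{-1}-\tilde q_0I$. Then $g_k=\tr G_1BG_2=q_0\tilde q_k-\tilde q_0q_k$ vanishes at $k=0$. By \eqref{eq:res}, $\|B\|\le2\|T^{-1}\|/N_0\lesssim|\tilde q_0|$. Apply \eqref{eq:two} and Lemma \ref{lem:rec} to $N_kg_k$, with $a_k=(1-1/N)(1+q)$. Using only $\hat h\lesssim1$ and $A_y\lesssim1$, we obtain
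\[
\tn{g_k}\lesssim|\tilde q_0|/(N_k\cN_k).
\]
Now take the trace of $G_1(H_1-H_2)G_2=b_1G_2-b_2G_1$ and divide by $b_1-b_2$. This gives
\[
(n-k)q_k-\lambda\tilde q_k=1+\epsilon_k,\qquad\lambda=\frac{n(z_1-z_2)}{b_1-b_2},\qquad\epsilon_k=\frac{b_1\gamma_2y_2-b_2\gamma_1y_1}{b_1-b_2}.
\]
We have $|b_1-b_2|\ge|b_1|\gamma_1+|b_2|\gamma_2$, and $|b_1|\asymp|b_2|$ by \eqref{eq:res}. Hence $|\epsilon_k|\lesssim|y|$. At $k=0$ the identity says $\lambda\tilde q_0=-\Lambda_n$. Multiplying it by $q_0$ and eliminating $\tilde q_k$ gives
\[
q_k-\fq_k=\fq_k\epsilon_k-\frac{\Lambda_n}{\Lambda_k}\frac{g_k}{\tilde q_0}.
\]
Since $|\Lambda_n|\lesssim|\Lambda_k|$ by \eqref{eq:fq}, the proof is complete.
\end{proof}

From now on $K$ is fixed, and constants may depend on it.

\section{Martingale expansion of the logarithmic determinant}\label{sec:logdet}
Let $\vartheta_\eta(x)=\arctan(x/\eta)$ for $\eta>0$, and $\vartheta_0=\pi\mathbf 1_{(0,\infty)}-\pi/2$. Define
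\[
\Theta(z)=Z(\vartheta_\eta(\cdot-E)),\qquad\eta\ge0 .
\]
This function is bounded and harmonic in $\C_+$. On the real line, $\Theta(E)/\pi$ is the centered number of eigenvalues above $E$. For admissible $z$ put
\[
C_k(z)=\mathbf 1_{k<\ft}\Im R_k,\qquad\cM(z)=\sum_{k<n}\big(x_{k+1}^\top C_kx_{k+1}-\tr C_k\big).
\]
This is a martingale sum, and $\|C_k\|_2\lesssim N_k^{-1/2}\lesssim\sN(z)^{-1/2}$. For any pair, $\log\Lambda_{k+1}-\log\Lambda_k=-\fq_k+O(N_k^{-2})$, so
\begin{equation}\label{eq:sumq}
\sum_{k<n}\fq_k=-\log\Lambda(z_1,z_2)+O(1/N_n).
\end{equation}

\begin{prop}\label{prop:exp}
There is a bounded function $\varepsilon(t)\to0$ $(t\to\infty)$ with the following property. For admissible $z$,
\[
\Theta(z)=\cM(z)+\mu(z)+\mathcal E(z)\quad\text{on }\{\ft=\infty\},\qquad\|\mathcal E(z)\|_{L^2}\le\varepsilon(\sN(z)).
\]
Moreover $\P(\ft<\infty)\lesssim\sN(z)^{-3/2}$.
\end{prop}
\begin{proof}
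The last claim is in Proposition \ref{prop:local}. On the convex set of matrices with $\Im H<0$, let $\mathcal L(H)$ be the sum of the arguments of the eigenvalues, each taken in $(-\pi,0)$. This is a continuous branch of $\arg\det H$. Deforming $T$ to $I$ shows that $\mathcal L(H_n)=\sum_j\arg(\lambda_j-z)$, where the $\lambda_j$ are the eigenvalues of $Q$.

Pass from $H_k$ to $H_k-b$ and then to $H_{k+1}$ along segments. The first move changes $\mathcal L$ by $\Im\tr\log(1-G_k)$. Along the second, the ratio of determinants stays in the closed upper half-plane and ends at $D/b$. It therefore changes $\mathcal L$ by $\theta+\arg D$, with the principal argument. Since $\|G\|_3^3\lesssim1/(N\cN)$ and $\delta=\gamma y+q+O(1/(N\cN))$, on $\{k<\ft\}$ we have
\begin{equation}\label{eq:incr}
\mathcal L(H_{k+1})-\mathcal L(H_k)-(\theta+\Im b)=\arg(1+\delta+\xi)-\Im(\delta-q/2)+O\Big(\frac1{N\cN}\Big).
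\end{equation}
The error here is $\mathcal F_k$-measurable.

The analytic function $\log\det H_0+n(b-\log b)$ has derivative $-n\tr T^{-1}H_0^{-1}=-\int(x-z)^{-1}\dd\nu$. Indeed, the terms containing $b'$ cancel because $\tr H_0^{-1}=(1-b)/b$. Letting $z\to\ii\infty$ to fix the constant, we find
\[
\mathcal L(H_0)+n(\theta+\Im b)=\int\arg(x-z)\,\nu(\dd x).
\]
So $\Theta(z)$ is the sum over $k<n$ of the left side of \eqref{eq:incr}.

Let $\chi(t)=\min\{|t|^2,|t|^3\}$. For every $w\ne-1$,
\[
|\arg(1+w)-\Im(w-w^2/2)|+|\arg(1+w)-\Im w|^2\lesssim\chi(w).
\]
Put $r_k=|\delta|^2+\E_k\chi(\xi)+1/(N\cN)$. After subtracting $\Im\xi$, the right side of \eqref{eq:incr} has conditional variance $O(r_k)$. By \eqref{eq:qcov}, its conditional mean is
\begin{equation}\label{eq:condmean}
-\frac12\Im\Big(q+\kappa_4\sum_lR_{ll}^2\Big)+O(r_k).
\end{equation}
By Proposition \ref{prop:local} and Lemma \ref{lem:diag}, replacing $q$ by $\fq$ and $R_{ll}$ by $(G_0)_{ll}$ costs $O(N^{-1}\cN^{-1/4})$ in $\tn\cdot_k$. By \eqref{eq:sumq}, the resulting deterministic terms sum over $k<n$ to $\mu(z)+O(1/\sN)$.

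It remains to bound $r_k$. First, $\tn{\delta^2}_k\lesssim\gamma^2\cN^{-5/4}+N^{-2}\lesssim N^{-1}\cN^{-1/4}$. Next, split $R$ into its off-diagonal part, $\diag(R-G_0)$ and $\diag G_0$. Lemma \ref{lem:quad} gives
\[
\E_k\chi(\xi)\lesssim N^{-3/2}+\|\diag(R-G_0)\|_2^2+N_0^{-1}\inf_{t>0}\big(tN_0^{-1/2}+\omega(t)\big).
\]
The middle term is $O(N^{-1}\cN^{-1/4})$ in $\tn\cdot_k$, by Lemma \ref{lem:diag} and the bound $\|R-G_0\|_2\lesssim N^{-1/2}$. Since $N_0\ge n$ and $N_0\gtrsim\sN$,
\[
\sum_{k<n}\tn{r_k}\lesssim\sN^{-1/4}+\inf_{t>0}\big(t\sN^{-1/2}+\omega(t)\big).
\]
The right side is bounded and tends to zero as $\sN\to\infty$. Let $\mathcal E$ be the sum over $k<n\wedge\ft$ of the remaining martingale differences and predictable errors, plus the deterministic error $O(1/\sN)$. This proves the claim.
\end{proof}

\begin{prop}\label{prop:bracket}
Let $z_1,z_2$ be admissible and $\sN=\min_i\sN(z_i)$. Then
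\[
\E\Big|2\sum_k\tr C_k(z_1)C_k(z_2)-\cC_0(z_1,z_2)\Big|+\E\Big|\sum_{k,l}C_k(z_1)_{ll}C_k(z_2)_{ll}-\cC_1(z_1,z_2)\Big|\lesssim\sN^{-1/8}.
\]
By \eqref{eq:qcov}, the predictable covariation of $\cM(z_1)$ and $\cM(z_2)$ is therefore $\cC(z_1,z_2)+O(\sN^{-1/8})$ in $L^1$.
\end{prop}
\begin{proof}
We have $2\tr\Im R_1\Im R_2=\Re(\tr R_1\bar R_2-\tr R_1R_2)$. Compare the $k$th terms of the two sums with $\Re(\fq_k(z_1,\bar z_2)-\fq_k(z_1,z_2))$ and $\cC_1/n$, respectively. By \eqref{eq:sumq}, these deterministic terms sum to $\cC_0+O(1/\sN)$ and $\cC_1$. All four terms are $O((N_{1,k}N_{2,k})^{-1/2})$.

Let $L=\max\{K,\sN^{1/2}\}$. If $\cN_k\ge L$, the differences are $O(N_k^{-1}\cN_k^{-1/4})$ in $L^1$. This follows from Proposition \ref{prop:local} and Lemma \ref{lem:diag} on $\{k<\ft\}$, and from $\P(\ft\le k)\lesssim\cN_k^{-3/2}$ on the complement. These $k$ contribute $O(L^{-1/4})$.

For the other $k$, suppose that $\gamma=\gamma_1$. Then $N_{1,k}\gtrsim\sN/\gamma^2$, $N_{2,k}\ge N_k$ and $N_k<L/\gamma^2$. So these $k$ contribute $O((L/\sN)^{1/2})$.
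\end{proof}

\begin{lem}\label{lem:compare}
For admissible $z_1,z_2$ we have $\|\cM(z_1)-\cM(z_2)\|_{L^2}\lesssim1+d(z_1,z_2)$. If $E_1=E_2$ and $\eta_1\le\eta_2$, then
\[
\|\cM(z_1)-\cM(z_2)\|_{L^2}\lesssim1+\log\frac{\sN(z_2)}{\sN(z_1)},\qquad\|\cM(z_1)\|_{L^2}\lesssim\log p .
\]
\end{lem}
\begin{proof}
The first bound follows from Proposition \ref{prop:bracket} and \eqref{eq:lip}. Now fix $E$. The quantity $N_n=n/(\|T\|\int x|x-z|^{-2}\dd\varrho)$ increases to infinity with $\eta$. Where $N_n\ge\tau^2n/8$, we have $\E\cM^2\lesssim n/N_n\lesssim1$. By the first bound and \eqref{eq:NN}, it suffices to show that $\partial\log\cN_n/\partial\log\eta\ge1/2$ where $N_n\le\tau^2n/8$.

Let $w=-1/m$, so that $1/b=w/z$ and $\cN_n=n\eta\|T\|^{-1}\Im(1/b)$. By \eqref{eq:ident}, $w'=1/\Lambda(z,z)$ has positive real part. By Schwarz--Pick, $\eta|w'|\le|w|$. As $E>0$,
\[
\partial_\eta\Im(1/b)=\Re\Big(\frac{w'}z-\frac w{z^2}\Big)\ge-\frac{2|w|}{|z|^2}=-\frac2{|b||z|}.
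\]
Since $\Im(1/b)=\gamma/|b|$, Lemma \ref{lem:det} gives
\[
\frac{\partial\log\cN_n}{\partial\log\eta}\ge1-\frac{2\eta}{|z|\gamma}=1-\frac{2N_n\|T\||m|}{n}\ge\frac12 .\qedhere
\]
\end{proof}

We can now pass to arbitrarily small scales, including the real line.

\begin{prop}\label{prop:tail}
Let $p>K_1$. Uniformly in $E\ge E_*$, $\eta\ge0$ and $t>0$,
\[
\P\big(|\Theta(z)-\cM(\hat z)|>t\big)\lesssim t^{-3/2}.
\]
In particular $\E|\Theta(z)-\cM(\hat z)|\lesssim1$, and $\E|\Theta(z)-\cM(z)-\mu(z)|\to0$ as $\sN(z)\to\infty$.
\end{prop}
\begin{proof}
It suffices to bound the probability of exceeding $Ct$, for $t$ larger than a constant. If $\sN(\hat z)\ge t$, then $\hat z=z$ by \eqref{eq:ell}, and Proposition \ref{prop:exp} applies. If $t\ge p$, use $|\Theta|\le\pi p$ and $\|\cM(\hat z)\|_{L^2}\lesssim\log p$.

Otherwise, choose $y>\Im\hat z$ such that $\zeta=E+\ii y$ satisfies $\sN(\zeta)=t$. Put $\zeta'=E+2\ii y$ and $\zeta''=\zeta+y$. For $|x|\ge2y$ we have $\vartheta_\eta(x)=\pm\pi/2-\eta/x+O(\eta^3/|x|^3)$. Hence for all $x$,
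\[
\big|\vartheta_\eta(x)-(2-\eta/y)\vartheta_y(x)+(1-\eta/y)\vartheta_{2y}(x)\big|\lesssim\frac{y^2}{x^2+y^2}\asymp\vartheta_y(x)-\vartheta_y(x-y).
\]
If $|\psi_1|\le\psi_2$, then $|Z(\psi_1)|\le Z(\psi_2)+2\int\psi_2\,\dd\nu$. It follows that
\[
|\Theta(z)-\Theta(\zeta)|\lesssim t+|\Theta(\zeta)-\Theta(\zeta')|+|\Theta(\zeta)-\Theta(\zeta'')| .
\]
Outside an event of probability $O(t^{-3/2})$, the expansion of Proposition \ref{prop:exp} holds at $\zeta$, $\zeta'$ and $\zeta''$. There $|\Theta(z)-\cM(\hat z)|\le Ct+V$, where $\|V\|_{L^2}\lesssim\log t$ by Lemma \ref{lem:compare}. Chebyshev's inequality proves the tail bound. The last assertion follows from Proposition \ref{prop:exp} and uniform integrability.
\end{proof}

\begin{lem}\label{lem:mclt}
Let $\sigma_n$ be compactly supported signed measures on admissible points, with uniformly bounded total variation. Let $v_n\ge1$. Suppose that
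\[
v_n^{-1}\int\sN^{-1/8}\,\dd|\sigma_n|\to0,\qquad v_n^{-2}\iint\cC\,\dd\sigma_n\dd\sigma_n\to v .
\]
Then $v_n^{-1}\int\cM\,\dd\sigma_n\Rightarrow N(0,v)$.
\end{lem}
\begin{proof}
We use the martingale CLT \cite[Corollary 3.1]{HH}. It states that a sum of martingale differences converges to $N(0,v)$ if the conditional variances sum to $v+o(1)$ in probability and the conditional Lindeberg condition holds.

Here the differences are centered quadratic forms with matrices $\bar C_k=v_n^{-1}\int C_k\,\dd\sigma_n$. Proposition \ref{prop:bracket} gives the convergence of the conditional variances. Because $\cC-\cC_0$ is bounded, it also gives $\E\sum_k\|\bar C_k\|_2^2=O(1)$. Finally, $\max_k\|\bar C_k\|_2\lesssim v_n^{-1}\int\sN^{-1/2}\dd|\sigma_n|\to0$. The Lindeberg condition now follows from \eqref{eq:ui}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}
\subsection{The mean and the covariance}
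By dilating slightly and mollifying, any $g\in\cW$ can be approximated in $\cW$ by smooth functions supported in the convex hull of its support.

Fix $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $f\in C_c^\infty$ and $\eta>0$, define a measure on $\C_+$ by
\[
\sigma_{f,\eta}=-\Delta\big(yf'(x)\chi_0(y/\eta)\big)\,\dd x\,\dd y .
\]
It has total mass zero. Let $u$ be harmonic in $\C_+$ and locally of at most logarithmic growth as $y\downarrow0$. Green's identity for $u(\cdot+\ii\epsilon)$ and dominated convergence give
\begin{equation}\label{eq:green}
\lim_{\epsilon\downarrow0}\int f'(x)u(x+\ii\epsilon)\,\dd x=\int u\,\dd\sigma_{f,\eta}.
\end{equation}
If $f=g((\cdot-E)/\eta)$, then $\sigma_{f,\eta}$ is the image of the fixed measure $\sigma_{g,1}$ under $\zeta\mapsto E+\eta\zeta$.

\begin{lem}\label{lem:forms}
For every $1$-Lipschitz $l:\R\to(0,\infty)$ and $f,g\in\cW$,
\begin{equation}\label{eq:H12}
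\Big|\iint f'(x_1)g'(x_2)\,\cC\big(x_1+\ii l(x_1),x_2+\ii l(x_2)\big)\,\dd x_1\dd x_2\Big|\lesssim\|f\|_\cW\|g\|_\cW .
\end{equation}
The limits $\sM$ and $\sV$ exist and satisfy $|\sM(f)|\lesssim\|f\|_\cW$ and $|\sV(f,g)|\lesssim\|f\|_\cW\|g\|_\cW$. The form $\sV$ is positive semidefinite.
\end{lem}
\begin{proof}
By approximation, we may take $f$ and $g$ smooth in \eqref{eq:H12}. The term $\cC_1$ is bounded. By \eqref{eq:ident},
\[
\cC_0(z_1,z_2)=\Gamma(m_1,m_2)-\Gamma(z_1,z_2),\qquad\Gamma(w_1,w_2)=\log\Big|\frac{w_1-\bar w_2}{w_1-w_2}\Big| ,
\]
where $\Gamma$ is the Green function of $\C_+$. Let $\psi$ be $m$ or the identity. In both cases $\psi$ is univalent, by \eqref{eq:mp}. Let $\sigma$ be the image of $f'\dd x$ under $x\mapsto\psi(x+\ii l(x))$. Since $-\Delta\Gamma=2\pi\delta$,
\[
\iint\Gamma\,\dd\sigma\,\dd\sigma=2\pi\sup\Big\{\Big(\int\varphi\,\dd\sigma\Big)^2:\varphi\in C_c^\infty(\C_+),\ \|\nabla\varphi\|_{L^2}\le1\Big\}.
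\]
For such $\varphi$, let $u(x,y)=\varphi(\psi(x+\ii y+\ii l(x)))$. By conformal invariance and a bi-Lipschitz change of variables, $\|\nabla u\|_{L^2(\C_+)}\lesssim1$. Plancherel's theorem and the trace inequality $[u(\cdot,0)]\lesssim\|\nabla u\|_{L^2(\C_+)}$ give
\[
\Big|\int\varphi\,\dd\sigma\Big|=\Big|\int u(x,0)f'(x)\,\dd x\Big|\lesssim[f].
\]
Cauchy--Schwarz for each of the two Green energies now proves \eqref{eq:H12}.

For smooth functions the limits exist by \eqref{eq:lip} and \eqref{eq:green}. They extend to $\cW$ by \eqref{eq:H12} with constant $l$, and by the boundedness of $\mu$. For positivity, put $P=\Pi/\sqrt n$ and expand the logarithm:
\[
\cC_0(z_1,z_2)=\sum_{j\ge1}\frac2j\tr\big(\Im P(z_1)^{\otimes j}\,\Im P(z_2)^{\otimes j}\big).
\]
Each term is a positive semidefinite kernel. The first remains so after adding $\kappa_4\cC_1$, since $\kappa_4\ge-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif}}
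Since $\nu$ has mass $p$, integration by parts gives $\pi Z(f)=\int\Theta(x)\,\dd f(x)$ in both parts. If $p\le K_1$, part 1 follows from $|\Theta|\le\pi p$. Otherwise Proposition \ref{prop:tail} gives
\begin{equation}\label{eq:BV}
\E\Big|\pi Z(f)-\int\cM(\hat x)\,\dd f(x)\Big|\lesssim\int|\dd f| .
\end{equation}
By Proposition \ref{prop:bracket}, the martingale term has second moment
\[
\iint\cC(\hat x_1,\hat x_2)\,\dd f(x_1)\,\dd f(x_2)+O\Big(\Big(\int|\dd f|\Big)^2\Big).
\]
For part 1, apply \eqref{eq:H12} with $l(x)=\ell(\max\{x,E_*\})$. For part 2, combine \eqref{eq:BV} with Lemma \ref{lem:mclt}, taking $\sigma_n$ to be the image of $\pi^{-1}\dd f_n$ under $x\mapsto\hat x$.\qed

\subsection{Proof of Theorem \ref{thm:clt}}
The norm of $\cW$ is scale invariant. By Theorem \ref{thm:unif}(1) and Lemma \ref{lem:forms}, both sequences are tight, and we may assume that the $g_i$ are smooth. Passing to subsequences, we may also assume that all $\sM(f_i)$ and $\sV(f_i,f_j)$ converge.

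Fix a linear combination $f=\sum c_if_i$, and put $\sigma_n=\pi^{-1}\sum c_i\sigma_{f_i,\eta_i}$. By \eqref{eq:green},
\[
Z(f)=\int\Theta\,\dd\sigma_n,\qquad\sM(f)=\int\mu\,\dd\sigma_n,\qquad\sV(f,f)=\iint\cC\,\dd\sigma_n\dd\sigma_n .
\]
Write these integrals in the variables $z=E_i+\eta_i\zeta$, in which the measures are fixed. For each fixed $\zeta\in\C_+$, \eqref{eq:scale} gives $\sN(z)\to\infty$, and hence $\hat z=z$ for large $n$. Proposition \ref{prop:tail} and dominated convergence give
\[
\E\Big|Z(f)-\sM(f)-\int\cM(\hat z)\,\sigma_n(\dd z)\Big|\to0,\qquad\int\sN(\hat z)^{-1/8}\,|\sigma_n|(\dd z)\to0 .
\]
For large $n$ we have $\ell\le\eta_i$ on the support of $f_i$, so $d(z,\hat z)\le|\log\Im\zeta|$. By \eqref{eq:lip} and dominated convergence,
\[
\iint\cC(\hat z_1,\hat z_2)\,\sigma_n(\dd z_1)\sigma_n(\dd z_2)=\sV(f,f)+o(1).
\]
Apply Lemma \ref{lem:mclt} with $v_n=1$ to the image of $\sigma_n$ under $z\mapsto\hat z$. The Cram\'er--Wold device completes the proof.\qed

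\section{Proofs of the corollary and the counterexample}\label{sec:cor}
\subsection{Proof of Corollary \ref{cor:large}}
\noindent{\it The deterministic law.}
Here $\|T\|\to0$ and $\tr T^2=n$. Equation \eqref{eq:mp} reads $z-a=\Phi(m)$, where
\[
\Phi(w)=-\frac1w-\frac wn\tr T^2(1+wT)^{-1},\qquad\Lambda(z_1,z_2)=m_1m_2\frac{\Phi(m_1)-\Phi(m_2)}{m_1-m_2}.
\]
The function $\Phi(w)+1/w+w$ tends to zero locally uniformly in $\C$. For bounded $z-a$, Lemma \ref{lem:det} gives $\|\Pi-mT\|_2=o(\sqrt n)$, and then $|m|\le1+o(1)$. Therefore $m(z)-m_{\rm sc}(z-a)\to0$ uniformly, where $m_{\rm sc}$ is the Stieltjes transform of the semicircle law on $[-2,2]$.

The function $\Phi$ has simple real critical points $w_\pm=\mp1+o(1)$. Put $E_\pm=a+\Phi(w_\pm)$. A point $a+\Phi(w)$ with real $w$ and $\Phi'(w)>0$ lies outside the support of $\varrho$ \cite{SC}. So the support is contained in $[E_-,E_+]$.

In a fixed neighborhood of $w_+$ we can write $\Phi-\Phi(w_+)=\psi^2$. Here $\psi$ is conformal and real on the real axis, with $\psi'(w_+)=1+o(1)$. Thus $m=\psi^{-1}(\sqrt{z-E_+})$ near $E_+$. The left edge is symmetric. Consequently, for $E\in[E_-,E_+]$ and $0<\eta\le1$,
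\begin{equation}\label{eq:sqrt}
|m|\asymp1,\qquad\Im m\asymp|\Phi'(m)|\asymp\sqrt{\kappa+\eta},\qquad\sN=n\eta\Im m+\frac{(p-n)\eta^2}{|z|^2}\asymp n\eta\sqrt{\kappa+\eta}.
\end{equation}
This identifies the support, and verifies \eqref{eq:scale} in parts 1--3.

It remains to compute $\sM$ and $\sV$. By Lemma \ref{lem:forms} and density, we may take $g$ smooth. By \eqref{eq:lip}, \eqref{eq:green} and dominated convergence, it then suffices to find the pointwise limits of $\mu$ and $\cC$ in the variable $\zeta=(z-E)/\eta$. Additive constants do not matter, since $\sigma_{g,1}$ has mass zero.

\smallskip\noindent{\it Part 1.}
Write $m_i=m_{\rm sc}(\zeta_i)$. Up to $o(1)$,
\[
\cC=\sum_{j\ge1}\frac2j\Im m_1^j\Im m_2^j+\kappa_4\varkappa\Im m_1\Im m_2,\qquad\mu=\frac12\Im\big[\log(1-m_{\rm sc}^2)-\kappa_4\varkappa\,m_{\rm sc}^2\big].
\]
At $x=2\cos t$ we have $m_{\rm sc}=-e^{-\ii t}$, and $\int_{-2}^2g'(x)\sin(jt)\,\dd x=\pi jc_j/2$. Outside $[-2,2]$, $m_{\rm sc}$ is real. This gives the stated variance and the mean $\frac12\sum_{j\ge1}c_{2j}+\kappa_4\varkappa c_2/2$. The latter equals the stated mean.

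\smallskip\noindent{\it Part 2.}
By \eqref{eq:sqrt}, $m$ varies by $O(\eta/\sqrt\kappa)=o(\sqrt\kappa)$ on compact sets of $\zeta$ in $\C_+$. Hence $\Lambda(z_1,z_2)$ and $|\Lambda(z_1,\bar z_2)|/|\zeta_1-\bar\zeta_2|$ are each constant up to a factor $1+o(1)$. The terms containing $\kappa_4$ are constant up to $o(1)$. So, modulo constants, $\mu\to0$ and $\cC\to-\log|\zeta_1-\bar\zeta_2|$. Now use
\begin{equation}\label{eq:logid}
-\iint g'(x)g'(y)\log|x-y|\,\dd x\,\dd y=\tfrac12[g]^2 .
\end{equation}

\smallskip\noindent{\it Part 3.}
At $E_+$ we have $\Lambda(z_1,z_2)=(1+o(1))\sqrt\eta\,(\sqrt{\zeta_1}+\sqrt{\zeta_2})$, and the terms containing $\kappa_4$ tend to zero. The limits of $\mu$ and $\cC$ vanish on the positive axis. At $\zeta_i=-u_i^2$, $u_i>0$, they equal $\pi/4$ and $\log|(u_1+u_2)/(u_1-u_2)|$. The mean is therefore $g(0)/4$. The variance follows from \eqref{eq:logid} for the even function $\tilde g$. The left edge is treated in the same way.

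\smallskip\noindent{\it Part 4.}
By \eqref{eq:ell} and \eqref{eq:sqrt}, $\ell(E)\asymp1/(n\sqrt\kappa)$. At $z=\hat E$ we have $|\Lambda(z,z)|\asymp\sqrt\kappa$ and $\Lambda(z,\bar z)=\ell|m|^2/\Im m\asymp1/(n\kappa)$. Thus
\begin{equation}\label{eq:logvar}
\cC(\hat E,\hat E)=\log(n\kappa^{3/2})+O(1),
\end{equation}
and Theorem \ref{thm:unif}(2) applies.\qed

\subsection{Proof of Proposition \ref{prop:counter}}
Here $a=\sqrt n$. Let $Y_n$ be the number of eigenvalues of $Q-a$ in $(0,1]$. Since $m$ is close to $m_{\rm sc}$, we have $\cC(\hat x_1,\hat x_2)=O(1)$ at $x_1=a$, $x_2=a+1$. By \eqref{eq:logvar} and Theorem \ref{thm:unif}(2), $Y_n/\sqrt{\log n}$ converges, after centering, to $N(0,2/\pi^2)$.

The set $S_n$ of possible eigenvalues of $Q-a$ is finite. Logarithmic cutoffs around finitely many points have arbitrarily small seminorm $[\cdot]$. So there is $\psi_n\in C_c^\infty(-3,3)$ with
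\[
0\le\psi_n\le1,\qquad[\psi_n]\le1,\qquad\psi_n=\mathbf 1_{(0,1]}\ \text{on }S_n .
\]
Start from $n_0=10$. Given $n_{k-1}$, put $\epsilon_k=2^{-k}/n_{k-1}$ and $g_{<k}=\sum_{1\le j<k}\epsilon_j\psi_{n_j}$. Then choose $n_k>n_{k-1}$ so large that
\[
\epsilon_k\sqrt{\log n_k}\ge k\,(1+\|g_{<k}\|_\cW).
\]
The function $g=\sum_{k\ge1}\epsilon_k\psi_{n_k}$ is continuous and compactly supported, with $[g]<\infty$. For $n=n_k$, at most $n$ eigenvalues of $Q-a$ lie in $[-3,3]$, and $n\sum_{j>k}\epsilon_j\le1$. Hence
\[
\tr g(Q-a)=\epsilon_kY_n+\tr g_{<k}(Q-a)+O(1).
\]
By Theorem \ref{thm:unif}(1), the middle term is within $O(\|g_{<k}\|_\cW)$ of a constant in $L^1$. So, after centering, $\tr g(Q-a)/(\epsilon_k\sqrt{\log n_k})$ converges to $N(0,2/\pi^2)$. The denominator tends to infinity, and no centering can make $\tr g(Q-a)$ tight.\qed

\end{document}
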